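\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{satz}{Satz}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\newtheorem{remark}[satz]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
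\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\half}{\tfrac12}

\title{\bf Exceptional zeros of $\boldsymbol{p}$-adic L-functions over number fields in analytic rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a number field and $\pi$ a $p$-ordinary cuspidal representation of $\GL_2(\AA_F)$ of parallel weight two which is Steinberg at $n$ primes above $p$. We show that the term of degree $n+1$ of its multi-variable $p$-adic L-function has the shape of an extended $p$-adic regulator. Let $E/\QQ$ be an elliptic curve with split multiplicative reduction at $p\ge5$ and irreducible $E[p]$, and let $F$ be a tower of cyclic extensions, of any signature, in which $p$ splits completely. If $E$ has analytic rank one over $\QQ$ and over $F$, we prove the $p$-adic Birch and Swinnerton-Dyer formula for $E/F$ along all $\ZZ_p$-extensions, up to a rational factor independent of $F$. If $F$ contains a totally imaginary Galois field, we also prove that the regulator is non-zero, so that the vanishing order is exactly the conjectured one. No non-degeneracy of $p$-adic heights is assumed.
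\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be a number field, $p$ a prime, and $\pi$ a $p$-ordinary cuspidal automorphic representation of $\GL_2(\AA_F)$ of parallel weight two whose central character is trivial at $p$ and $\infty$. Let $\GG$ be the Galois group of the compositum of all $\ZZ_p$-extensions of $F$, and put $\XX_F:=\Hom(\GG,\QQ_p)$. Extending work of Spie{\ss} \cite{Sp}, Deppe \cite{De} attached to $\pi$ a measure $\mu_\pi$ on $\GG$ which interpolates the central values $\Lambda(\half,\pi\otimes\chi)$ of the completed L-function. The $p$-adic L-function is the following analytic function near $0\in\XX_F$:
\[L_p(\ell,\pi):=\int_\GG\exp_p(\ell)\,d\mu_\pi=\sum_{j\ge0}L_p^{[j]}(\ell,\pi),\qquad L_p^{[j]}(\ell,\pi):=\frac1{j!}\int_\GG\ell^j\,d\mu_\pi .\]
We regard $\ell$ as a function on ideles and write $\ell_\p$ for its restriction to $F_\p^*$.

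Let $S$ be the set of $\p|p$ at which $\pi$ is the Steinberg representation, and $n:=\#S$. Deppe proved that $L_p^{[j]}=0$ for $j<n$. If $\pi$ belongs to an elliptic curve $E$, this is a small part of the $p$-adic Birch and Swinnerton-Dyer conjecture, due to Mazur, Tate and Teitelbaum \cite{MTT} for $F=\QQ$ and formulated in several variables by Disegni \cite{Di}. The conjecture predicts that
\begin{equation}\label{order}\tag{$*$}
\ord_{\ell=0}L_p(\ell,\pi)=n+\ord_{s=1}L(E/F,s),
\end{equation}
and that the leading term is given by an extended $p$-adic regulator.

The term $L_p^{[n]}$, which governs rank zero, has been studied extensively. It was computed by Greenberg and Stevens \cite{GS} for $F=\QQ$. In general it is expressed by the automorphic L-invariants which go back to Darmon \cite{Dar}; see \cite{Sp}, \cite{BG}, \cite{BW}, \cite{Ge}, and see \cite{GR}, \cite{BGW} for their comparison with arithmetic L-invariants. In rank one the relevant term is $L_p^{[n+1]}$. For $F=\QQ$ it was computed by Venerucci \cite{Ve}, building on Bertolini--Darmon \cite{BD} and Mok \cite{Mok}; Disegni \cite{Di} has further results over $\QQ$ and over imaginary quadratic fields. These results rest on Heegner points, which are not available over a general number field. Moreover, even for $F=\QQ$ they do not give \eqref{order}, since Schneider's conjecture on the non-vanishing of the cyclotomic $p$-adic height is open.

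Our first result holds over every number field. We write $\LL_\p:\Hom(F_\p^*,\overline\QQ_p)\to\overline\QQ_p$ for the automorphic L-invariant (definition \ref{Linv}), a linear form with $\LL_\p(\ord)=1$. We abbreviate $\LL_\p(\ell):=\LL_\p(\ell_\p)$ and put $\ell_\p^\circ:=\ell_\p-\LL_\p(\ell)\ord\in\ker\LL_\p$.

\begin{main}\label{A}
There are a linear form $h$ on $\XX_F$ and, for each $T\subseteq S$, a function $B_T$ on $\prod_{\p\in T}\ker\LL_\p$, quadratic in each variable, such that the following holds for all $\ell\in\XX_F$.

(a) If $\LL_\p(\ell)=0$ for all $\p\in T$, then $L_p^{[j]}(\ell,\pi)=0$ for $j<n+\#T$, and
\[L_p^{[n+\#T]}(\ell,\pi)=2^{-\#T}B_T\bigl((\ell_\p)_{\p\in T}\bigr)\prod_{\p\in S\setminus T}\LL_\p(\ell).\]
Here $B_\varnothing=\prod_{\p|p,\,\p\notin S}e(\pi_\p,1)\cdot\Lambda(\half,\pi)$, with the Euler factors of \eqref{interp}.

(b) Writing $B_\p:=B_{\{\p\}}$, we have
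\[L_p^{[n+1]}(\ell,\pi)=h(\ell)\prod_{\p\in S}\LL_\p(\ell)+\frac12\sum_{\p\in S}B_\p(\ell_\p^\circ)\prod_{\q\in S\setminus\{\p\}}\LL_\q(\ell).\]
\end{main}

The case $T=\varnothing$ of (a) is the known exceptional zero formula. The forms $B_T$ are defined by modular symbols, without reference to any $\ZZ_p$-extension. We shall see that $B_\p$ plays the role of the square of the logarithm of a rational point, and that it can be transported along cyclic base change.

Let now $E/\QQ$ be an elliptic curve with split multiplicative reduction at $p$ and Tate period $q$. Let $P\in E(\QQ)$ be a point of infinite order. Replacing $P$ by a multiple, we assume that it is the image of some $u\in1+p\ZZ_p$ under Tate's uniformization. Let $h_p(P)$ be Schneider's cyclotomic height, normalized as in \cite{Ve}, and put $\langle P,P\rangle_p:=h_p(P)+\log_p(u)^2/\log_p(q)$. Suppose that $p$ splits completely in $F$, so that $n=[F:\QQ]$. For $\ell\in\XX_F$ we have $\sum_{\p|p}\ell_\p=a(\ell)\log_p$ for some $a(\ell)\in\QQ_p$, and we set
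\[\Reg_F(\ell):=\prod_{\p|p}\frac{\ell_\p(q)}{\ord(q)}\cdot\Bigl(a(\ell)\langle P,P\rangle_p-\sum_{\p|p}\frac{\ell_\p(u)^2}{\ell_\p(q)}\Bigr).\]
This is a homogeneous polynomial of degree $n+1$ on $\XX_F$. Up to the factor $\ord(q)^{n}$, it is the determinant of the extended height pairing attached to $\ell$ on the group generated by $P$ and the $n$ Tate periods. We call $F$ a {\it cyclic tower} if there are fields $\QQ=F_0\subset\dots\subset F_j=F$ with all $F_{i+1}/F_i$ cyclic. Then $E/F$ is modular by \cite{La}, and we write $\pi_F$ for its automorphic representation. Let $\hat h$ be the N\'eron--Tate height over $\QQ$.

\begin{main}\label{B}
Suppose that $p\ge5$, that $E[p]$ is irreducible, and that $L(E/\QQ,s)$ has a simple zero at $s=1$. There is a constant $c_E\in\QQ^*$, depending only on $E$ and $p$, with the following property. Let $F$ be a cyclic tower of degree $n$ in which $p$ splits completely, and assume that $L(E/F,s)$ has a simple zero at $s=1$. Then $L_p^{[j]}(\cdot,\pi_F)=0$ for $j\le n$, and
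\[L_p^{[n+1]}(\ell,\pi_F)=c_E\,\frac{\Lambda'(E/F,1)}{n\,\hat h(P)}\,\Reg_F(\ell)\qquad\text{for all }\ell\in\XX_F .\]
\end{main}

\begin{main}\label{Cthm}
In the situation of theorem \ref{B}, the equality \eqref{order} holds, i.e.\ $L_p(\cdot,\pi_F)$ vanishes to order exactly $n+1$, in each of the following cases:
\begin{enumerate}
\item[(i)] $F$ contains a totally imaginary Galois extension of $\QQ$;
\item[(ii)] $\sum_{\p|p}\ell_\p(p)^2\ne0$ for some $\ell\in\XX_F$.
\end{enumerate}
If $\QQ$-linearly independent $p$-adic logarithms of algebraic numbers are algebraically independent, then (ii) holds whenever $F$ is not totally real.
\end{main}

Case (i) includes every solvable Galois field that is not totally real, whether or not it has a CM subfield. The hypotheses of theorem \ref{B} are also satisfied by many fields of mixed signature (remark \ref{examples}). The assumption in the last sentence of theorem \ref{Cthm} follows from the $p$-adic Schanuel conjecture, of which OpenAI announced a proof in December 2026 (see \cite{Bl}); we use it nowhere else. We do not prove that $E(F)$ has rank one. Nor do we identify $\LL_\p$ and $B_\p$ with arithmetic invariants for a general modular elliptic curve over $F$.

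The paper is organized as follows. Chapter \ref{local} contains the local constructions: extensions of the Steinberg representation, and their realization on functions on $F_\p^*$ with a logarithmic singularity at $0$. In chapter \ref{cohom} we lift the cohomology class of $\pi$ to these extensions and prove theorem \ref{A}; the homological formalism is that of \cite{Sp} and \cite{DS}. In chapter \ref{curves} we first identify $B_p$ over $\QQ$ with the second derivative studied by Bertolini and Darmon. To follow $B_\p$ up a cyclic tower, the $\ZZ_p$-extensions of the intermediate fields do not suffice. We use instead the tamely ramified modular elements of Mazur and Tate \cite{MT}, at auxiliary primes chosen in the manner of Taylor and Wiles. Finally, theorem \ref{Cthm} is deduced from the Mahler--Manin theorem and the Waldschmidt--Masser theorem.

\section{Preliminaries}

We fix an isomorphism $\CC\cong\overline\QQ_p$, and a finite extension $L$ of $\QQ_p$, as large as needed, with ring of integers $\OO$. All homomorphisms between topological groups are continuous, and $\log_p(p)=0$. We write $C(\cdot,\cdot)$, $C_c(\cdot,\cdot)$, $C_c^0(\cdot,\cdot)$ for continuous functions, those of compact support, and those which are moreover locally constant. We put $G:=\PGL_2$ and identify $a$ with $\left(\begin{smallmatrix}a&0\\0&1\end{smallmatrix}\right)$. Multiplicative groups act on functions by $(af)(x)=f(a^{-1}x)$.

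For a number field $F$, let $d$ be the rank of $\OO_F^*$, $\II$ the group of ideles, $U_v$ the local units, and $\M:=\Div_0(\PP^1(F))$. A superscript indicates omitted places. The group $G(F)^+$ consists of the elements with totally positive determinant. As in \cite{De}, let $\Gamma\subseteq F^*$ be the group of totally positive elements if $F$ has a real place, and a complement to the roots of unity otherwise.

The measure $\mu_\pi$ is characterized by the formula (\cite{De}, \S4.6)
\begin{equation}\label{interp}
\int_\GG\chi\,d\mu_\pi=\prod_{\p|p}\tau(\chi_\p)\,e(\pi_\p,\chi_\p)\cdot\Lambda(\half,\pi\otimes\chi)
\end{equation}
for $\chi$ of finite order. Here $\tau(\chi_\p)$ is a Gauss sum, and $e(\pi_\p,\chi_\p)$ depends only on its arguments. When $p$ splits completely we form the Gauss sums with the standard additive character of $\AA_\QQ/\QQ$ composed with the trace.

We need two results from transcendence theory.

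\begin{theorem}[\cite{BDGP}]\label{MM}
The Tate period $q$ of an elliptic curve over $\QQ$ is transcendental. In particular $\LL:=\log_p(q)/\ord(q)$ is non-zero.
\end{theorem}

\begin{theorem}[Waldschmidt, Masser; see \cite{Wa}, \cite{Das}]\label{WM}
Let $M$ be an $m\times m$ matrix of $p$-adic logarithms of algebraic numbers, of rank $<m/2$. Then there are $P_1,P_2\in\GL_m(\QQ)$ such that $P_1MP_2$ contains a zero block of size $m_1\times m_2$ with $m_1+m_2>m$. In particular, applying any $\QQ$-linear form to the entries of $M$ yields a singular matrix.
\end{theorem}

\section{Local results}\label{local}

In this chapter $F$ is a finite extension of $\QQ_p$, with maximal ideal $\p=(\varpi)$ and unit group $U$.

\subsection{Extensions of the Steinberg representation}

Let $\St:=C(\PP^1(F),\OO)/\OO$. For an $\OO$-submodule $H\subseteq\Hom(F^*,\OO)$ we define, following Breuil \cite{Br} and Spie{\ss} \cite{Sp},
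\[\E(H):=\{\phi\in C(F^2\setminus0,\OO)\mid \exists\lambda\in H\ \forall a,v:\ \phi(av)=\phi(v)+\lambda(a)\}\big/\OO .\]
With the action $(g\phi)(v)=\phi(g^{-1}v)$, the map $\phi\mapsto\lambda$ gives an exact sequence of $G(F)$-modules
\begin{equation}\label{ext}
0\to\St\to\E(H)\to H\to0 .
\end{equation}
Sending a lattice in $F^2$ to its valuation function identifies $\E(\OO\ord)$ with the $p$-adic completion of the cokernel of the injective operator $T-(N\p+1)$ on finitely supported functions on the vertices of the Bruhat--Tits tree. Indeed, the functions of total degree zero are the boundaries of $1$-chains, the smooth Steinberg module is the module of $1$-chains modulo coboundaries, and the boundary of a coboundary is the Laplacian.

\subsection{Functions with polynomial germs}

Let $\Pol$ be the symmetric algebra of the finite free $\ZZ_p$-module $\Hom(F^*,\ZZ_p)$. It is a translation invariant ring of functions on $F^*$, and its elements are determined by their germs at $0$. Let $\C$ be the module of all $f\in C(F^*,\ZZ_p)$ which vanish near $\infty$ and agree near $0$ with an element of $\Pol$. For a $\ZZ_p$-algebra $R$ we get an exact sequence of flat $R$-modules
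\[0\to C_c(F^*,\ZZ_p)\otimes R\to\C_R\to\Pol_R\to0 .\]
For an $F^*$-stable submodule $N\subseteq\Pol_R$, we let $\C(N)\subseteq\C_R$ be its inverse image.

\begin{lemma}\label{delta}
The map $C_c(F,\OO)\to\St$ given by extension by zero extends to an $F^*$-equivariant map $\delta:\C(\OO\oplus H)\to\E(H)$.
\end{lemma}
\begin{proof}
If $f$ has germ $c+\lambda$, put $\delta(f)(x,y):=f(x/y)-\lambda(x)$. This equals $c-\lambda(y)$ near the axis $x=0$ and $-\lambda(x)$ near the axis $y=0$, so it is continuous on $F^2\setminus0$. The functions $a\delta(f)$ and $\delta(af)$ differ by the constant $\lambda(a)$.
\end{proof}

We shall also use the exact sequence
\begin{equation}\label{basic}
0\to C_c^0(F^*,\ZZ)^U\to C_c^0(F,\ZZ)^U\xrightarrow{f\mapsto f(0)}\ZZ\to0 .
\end{equation}
Its first two terms are free $\ZZ[F^*/U]$-modules with generators $1_U$ and $1_{\OO_F}$, and in terms of these the first map is multiplication by $1-\varpi$.

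\begin{lemma}\label{j}
If $1\in N$, there is an $F^*$-equivariant morphism from \eqref{basic} to the sequence $0\to\C(N)\to\C_R\to\Pol_R/N\to0$ which sends $1_U$ to $1_\p$ and $1\in\ZZ$ to $\ord$.
\end{lemma}
\begin{proof}
Send $1_{\OO_F}$ to $\ord\cdot1_{\OO_F}$. Then $1_U$ goes to $\ord\cdot1_{\OO_F}-(\ord-1)1_\p=1_\p$.
\end{proof}

\subsection{A family of principal series}\label{family}

Let $F=\QQ_p$ and $A:=\OO[[t]]$. Let $\chi:\QQ_p^*\to1+tA$ be a character, and write $\chi^2\equiv1+t\lambda' \bmod t^2$; we assume $\lambda'\ne0$. Put
\begin{gather*}
I:=\{\phi\in C(\QQ_p^2\setminus0,A)\mid\phi(av)=\chi(a)^2\phi(v)\},\qquad(g\phi)(v):=\chi(\det g)\phi(g^{-1}v),\\
J:=\{\phi\in I\mid\phi\bmod t\text{ is constant}\}.
\end{gather*}
These are $A[G(\QQ_p)]$-modules with $tI\subseteq J\subseteq I$. Both are completions of free $A$-modules: if $1,e_1,e_2,\dots$ is a topological basis of $I\cong C(\PP^1(\QQ_p),A)$, then $1,te_1,te_2,\dots$ is one of $J$. Let $N_\chi$ be the $A$-module of functions spanned by $\chi^{-1}$ and $(\chi-\chi^{-1})/t$. Let $\C(N_\chi)$ be the module of all $f\in C(\QQ_p^*,A)$ which vanish near $\infty$ and agree near $0$ with an element of $N_\chi$.

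\begin{lemma}\label{J}
We have $J/tJ\cong\E(\OO\lambda')$. There is a $\QQ_p^*$-equivariant map $\delta:\C(N_\chi)\to J$ which reduces modulo $t$ to the map of lemma \ref{delta}.
\end{lemma}
\begin{proof}
Write $\phi\in J$ as $c+t\phi_1$ with $c\in\OO$. Then $\phi_1(av)\equiv\phi_1(v)+c\lambda'(a)\bmod t$, and $\phi\mapsto\phi_1$ gives the isomorphism. If $f$ has germ $b_0\chi^{-1}+b_1(\chi-\chi^{-1})/t$, define $\delta(f)$ by
\[\delta(f)(x,1):=\chi(x)\bigl(tf(x)-b_1\chi(x)\bigr).\]
This equals $tb_0-b_1$ near $0$ and $-b_1\chi(x)^2$ near $\infty$, so it defines an element of $I$, which is congruent to $-b_1$ modulo $t$. The maps $\phi\mapsto\chi^{-1}\phi(\cdot,1)$ and $f\mapsto b_1\chi$ both commute with $\QQ_p^*$; hence so does $\delta$. Finally $\delta(f)_1(x,1)\equiv f(x)-b_1\lambda'(x)$ modulo $t$ and constants.
\end{proof}

\section{Cohomology classes and global measures}\label{cohom}

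In this chapter $F$ is any number field, and $\pi$, $S$, $n$ are as in the introduction. Let $\omega$ be the central character of $\pi$ and $\m$ the prime-to-$p$ part of its conductor.

\subsection{Cohomology of $\PGL_2(F)$}

Let $V'$ be the tensor product, over the primes $\p|p$ not in $S$, of the $\OO$-lattices in $\pi_\p$ constructed in \cite{De}, \S2.4. For an $\OO[G(F_S)]$-module $V$, let $\A(V)$ be the module of maps
\[\Phi:\GL_2(\AA^{p,\infty})\to\Hom_\OO(\M\otimes V\otimes V',\OO)\]
which have central character $\omega$ and are right invariant under the group $K_1(\m)$ of integral matrices with lower row $\equiv(0,1)\bmod\m$. It is a $G(F)$-module. Let $H^i(V)$ be the eigenspace of $G(F)/G(F)^+$ in $H^i(G(F)^+,\A(V))\otimes L$ that carries the p-adic L-function (denoted by $+$ in \cite{De}). Let $H^i(V)_\pi$ be its generalized eigenspace for the eigenvalues $a_v$ of the Hecke operators $T_v$, $v\nmid p\m$, on $\pi$.

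For $T\subseteq S$ put $V_T:=\bigotimes_{\p\in S\setminus T}\St_\p$, with trivial action of $G(F_T)$. By the results of \cite{De}, \S4.3, which rest on \cite{Ha} (see also \cite{Sp}, \cite{Ge}), the groups $H^i(G(F)^+,\A(V_T))$ are finitely generated, and $H^i(V_\varnothing)_\pi$ is zero for $i<d$ and one-dimensional for $i=d$. Note that a lattice and its $p$-adic completion have the same $\OO$-dual.

Let $\p\in S\setminus T$. The module $\E(\OO\ord_\p)$ is resolved by functions on the vertices of the tree, and these give cohomology of level prime to $\p$. As $\pi_\p$ is ramified, strong multiplicity one shows that $H^*(\E(\OO\ord_\p)\otimes V_{T\cup\{\p\}})_\pi=0$. So the connecting map of \eqref{ext} for $H=\OO\ord_\p$ is an isomorphism $H^i(V_T)_\pi\cong H^{i+1}(V_{T\cup\{\p\}})_\pi$. Hence
\begin{equation}\label{vanish}
\dim H^i(V_T)_\pi=\begin{cases}0,&i<d+\#T,\\1,&i=d+\#T.\end{cases}
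\end{equation}

\begin{defi}\label{Linv}
The sequence \eqref{ext} for $H=\Hom(F_\p^*,\OO)$ gives maps $c_\lambda:H^d(V_\varnothing)_\pi\to H^{d+1}(V_{\{\p\}})_\pi$ which depend linearly on $\lambda\in H$. The {\it automorphic L-invariant} is the linear form $\LL_\p$ with $c_\lambda=\LL_\p(\lambda)c_{\ord}$.
\end{defi}

\begin{lemma}\label{lift}
Let $H_\p\subseteq\Hom(F_\p^*,\OO)$, $\p\in S$, be submodules. The restriction map
$H^d(\bigotimes_\p\E(H_\p))_\pi\to H^d(V_\varnothing)_\pi$ is injective. It is bijective if and only if $\LL_\p(H_\p)=0$ for all $\p$. Moreover $H^i(\bigotimes_\p\E(H_\p))_\pi=0$ for $i<d$.
\end{lemma}
\begin{proof}
Filter $W:=\bigotimes_\p\E(H_\p)$ by submodules $V_\varnothing=W_0\subseteq W_1\subseteq\dots$, so that $W_j/W_{j-1}$ is the sum of the $V_T\otimes\bigotimes_{\p\in T}H_\p$ with $\#T=j$. By \eqref{vanish}, $H^i(W/W_0)_\pi=0$ for $i\le d$, and $H^{d+1}(W/W_0)_\pi$ injects into
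\[H^{d+1}(W_1/W_0)_\pi=\bigoplus_\p\Hom\bigl(H_\p,H^{d+1}(V_{\{\p\}})_\pi\bigr).\]
The connecting map from $H^d(W_0)_\pi$ to this space is given by the $c_\lambda$.
\end{proof}

\subsection{Global measures}\label{measures}

Let $H_\p$ be the kernel of $\LL_\p$ on $\Hom(F_\p^*,\OO)$, and put $N_\p:=\OO\oplus H_\p\subseteq\Pol_{\p,\OO}$. Let $\Phi\in H^d(\bigotimes\E(H_\p))_\pi$ be the unique lift of the class attached to $\pi$ in \cite{De}, \S\S4.4--4.6.

Let $Q$ be a finite set of primes not dividing $p\m$ or the conductor of the additive character. Let $U^{p,\infty}(Q)$ be the group of units congruent to $1$ modulo all $\fl\in Q$, and put
\[Z^Q:=\prod_{\p|p,\ \p\notin S}F_\p^*\times\II^{p,\infty}/U^{p,\infty}(Q).\]
Let $g_Q$ have the component $\left(\begin{smallmatrix}1&\varpi_\fl^{-1}\\0&1\end{smallmatrix}\right)$ at $\fl\in Q$; at the other places let it be the fixed diagonal matrix which compensates for the conductor of the additive character. We restrict $\Phi$ to $\Gamma$, evaluate at the matrices $xg_Q$ ($x\in\II^{p,\infty}$) and at the divisor $(\infty)-(0)$, and compose with the maps $\delta$ of lemma \ref{delta} (for $\p\notin S$, with those of \cite{De}, \S2.5). This gives a class
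\[\kappa^Q\in H^d\Bigl(\Gamma,\Hom_\OO\bigl(\textstyle\bigotimes_{\p\in S}\C(N_\p)\otimes C_c(Z^Q,\OO),\OO\bigr)\Bigr)\otimes L,\]
whose denominator is bounded independently of $Q$.

For $T\subseteq S$ put $Y_T:=\II^{T,\infty}/U^{T,\infty}$. The group $\Gamma$ has finitely many orbits on $Y_T$, and their common stabilizer is free abelian of rank $d+\#T$. Let $\vartheta\in H_d(\Gamma,\ZZ[Y_\varnothing])$ be the sum over the orbits of the fundamental class of the stabilizer. We view elements of $\ZZ[Y_T]$ as functions on ideles. For a continuous $\Gamma$-invariant function $f$ on $F_S^*\times Z^Q$ we put
\[\mu^Q_\pi(f):=\kappa^Q\cap(f\vartheta).\]
For $Q=\varnothing$ this is the definition of $\mu_\pi$ in \cite{De}, \S3.2. As shown there and in \cite{De}, \S4.6, the cap product unfolds to a product of local zeta integrals. The matrix $g_Q$ changes only the integrals at $\fl\in Q$. So $\mu^Q_\pi$ satisfies \eqref{interp} for all characters of $p$-power order which are trivial at infinity and on $U^{p,\infty}(Q)$, with an additional factor for each $\fl\in Q$ that depends only on $\pi_\fl$, $\chi_\fl$, $\varpi_\fl$ and the local additive character.

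\subsection{The fundamental class}

For $\p\in S\setminus T$, tensoring \eqref{basic} with $\ZZ[Y_{T\cup\{\p\}}]$ gives
\[0\to\ZZ[Y_T]\xrightarrow{1-\varpi_\p}\ZZ[Y_T]\to\ZZ[Y_{T\cup\{\p\}}]\to0 .\]
Since $H_{d+\#T+1}(\Gamma,\ZZ[Y_T])=0$, the connecting map identifies $H_{d+\#T+1}(\Gamma,\ZZ[Y_{T\cup\{\p\}}])$ with the $\varpi_\p$-invariants of $H_{d+\#T}(\Gamma,\ZZ[Y_T])$. The class $\vartheta$ is invariant under translation by all ideles. Fixing an order on $S$, we therefore find a unique class
\[\vartheta_S\in H_{d+n}(\Gamma,\ZZ[Y_S])\quad\text{with}\quad\partial\vartheta_S=\vartheta,\]
where $\partial$ is the composite of the $n$ connecting maps. It is again translation invariant.

Let now $R$ be a $\ZZ_p$-algebra and $N_\p\subseteq\Pol_{\p,R}$ stable submodules with flat quotient. Write $C(Z^Q)_R$ for $C(Z^Q,\ZZ_p)\otimes R$, and similarly for $C_c$. Let $\kappa$ be a class in $H^d\bigl(\Gamma,\Hom_R(\bigotimes\C(N_\p)\otimes C_c(Z^Q)_R,R)\bigr)$. For a $\Gamma$-invariant element $g$ of $\bigotimes(\Pol_{\p,R}/N_\p)\otimes C(Z^Q)_R$ we define
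\[\Theta(g):=\kappa\cap\partial(g\vartheta_S)\in R,\]
where now $\partial$ is formed with the sequences $0\to\C(N_\p)\to\C_{\p,R}\to\Pol_{\p,R}/N_\p\to0$.

\begin{lemma}\label{key}
Let $f\in\bigotimes_{\p\in S}\Pol_{\p,R}\otimes C(Z^Q)_R$ be $\Gamma$-invariant, and let $\bar f$ be its image in $\bigotimes(\Pol_{\p,R}/N_\p)\otimes C(Z^Q)_R$. Then $\kappa\cap(f\vartheta)=\Theta(\bar f)$.
\end{lemma}
\begin{proof}
Multiplication by $f$, followed by the projection, is a $\Gamma$-equivariant map of complexes
\[\bigotimes_{\p\in S}\bigl[C^0_c(F_\p,\ZZ)^{U_\p}\to\ZZ\bigr]\otimes\ZZ[Y_S]\longrightarrow\bigotimes_{\p\in S}\bigl[\C_{\p,R}\to\Pol_{\p,R}/N_\p\bigr]\otimes C_c(Z^Q)_R .\]
By flatness, these are resolutions of length $n$ of $\ZZ[Y_\varnothing]$ and of $\bigotimes\C(N_\p)\otimes C_c(Z^Q)_R$. On these modules the map induces multiplication by $f$, and on the last terms it is multiplication by $\bar f$. Hence $f\vartheta=f\partial\vartheta_S=\partial(\bar f\vartheta_S)$.
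\end{proof}

\subsection{Exceptional zeros}

We return to $N_\p=\OO\oplus H_\p$ and write $\Theta^Q$ for the functional attached to $\kappa^Q$, with $\Theta:=\Theta^\varnothing$. Let $o_T:=\bigotimes_{\p\in S\setminus T}\ord_\p$. Modulo $N_\p$, the function $\ord_\p$ is translation invariant, and so is $\lambda^2$ for $\lambda\in H_\p$.

\begin{defi}
For $T\subseteq S$ and $\lambda_\p\in\ker\LL_\p$ we put
\[B_T\bigl((\lambda_\p)_{\p\in T}\bigr):=\Theta\Bigl(o_T\otimes\bigotimes_{\p\in T}\lambda_\p^2\Bigr).\]
We define $B^Q_T$ in the same way, using $\Theta^Q$.
\end{defi}

\begin{lemma}\label{Bprop}
(a) $B_\varnothing=\prod_{\p|p,\,\p\notin S}e(\pi_\p,1)\cdot\Lambda(\half,\pi)$.

(b) If $\omega_\fl=1$ for all $\fl\in Q$, then $B_T^Q=\prod_{\fl\in Q}(a_\fl-2)\cdot B_T$.
\end{lemma}
\begin{proof}
(a) By lemma \ref{j}, $\partial(o_\varnothing\vartheta_S)$ is obtained from $\vartheta$ by replacing $1_{U_\p}$ with $1_\p$ for each $\p\in S$. So $B_\varnothing$ unfolds to the same product of local integrals as $\mu_\pi(1)$, except at $\p\in S$. There the local distribution is $\psi(x)dx$, with $\psi$ of conductor $\OO_{F_\p}$ (\cite{De}, \S2.2), and the local integral is
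\[\sum_{j\in\ZZ}\int_{\p^{j+1}}\psi(x)\,dx=\sum_{j\ge0}N\p^{-j}=L(\half,\pi_\p).\]

(b) The function $g\vartheta_S$ to which $\kappa^Q$ is applied is $U_\fl$-invariant. So passing from $\varnothing$ to $Q$ replaces $\Phi(x)$, for each $\fl\in Q$, by
\[\sum_{b\in(\OO_F/\fl)^*}\Phi\Bigl(x\begin{pmatrix}1&b\varpi_\fl^{-1}\\0&1\end{pmatrix}\Bigr)=(T_\fl\Phi)(x\varpi_\fl^{-1})-\Phi(x)-\Phi(x\varpi_\fl^{-2}).\]
Now use $T_\fl\Phi=a_\fl\Phi$ and the translation invariance of $\vartheta_S$.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
Write $\ell=\sum_{\p\in S}\ell_\p+\ell^S$, where $\ell^S$ is a function on $Z^\varnothing$, and put $y_\p:=\LL_\p(\ell)$. We apply lemma \ref{key} with $R=L$ to $f=\ell^j/j!$. We have $1\equiv0$ and $\ell_\p\equiv y_\p\ord_\p$ modulo $N_\p$.

(a) A monomial $(\ell^S)^e\prod\ell_\p^{e_\p}$ has image zero unless $e_\p\ge1$ for all $\p\in S$ and $e_\p\ge2$ for all $\p\in T$. So $\bar f=0$ for $j<n+\#T$, while for $j=n+\#T$ we have
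\[\bar f=2^{-\#T}\prod_{\p\in S\setminus T}y_\p\cdot o_T\otimes\bigotimes_{\p\in T}\ell_\p^2 .\]

(b) Let $j=n+1$. Since $\ell_\p^2=(\ell_\p^\circ)^2+y_\p(2\ell_\p^\circ\ord_\p+y_\p\ord_\p^2)$, we find
\begin{equation}\label{fbar}
\bar f=\prod_{\p\in S}y_\p\cdot g(\ell)+\frac12\sum_{\p\in S}\ \prod_{\q\ne\p}y_\q\cdot o_{\{\p\}}\otimes(\ell_\p^\circ)^2,
\end{equation}
where
\[g(\ell):=o_\varnothing\otimes\ell^S+\sum_{\p\in S}o_{\{\p\}}\otimes\bigl(\ell_\p^\circ\ord_\p+\half y_\p\ord_\p^2\bigr).\]
Replacing the variable $x$ by $ax$ changes the summand at $\p$ by $\ell_\p(a)\,o_\varnothing$ and the first summand by $\ell^S(a)\,o_\varnothing$. For $a\in\Gamma$ these changes add up to zero. So $g(\ell)$ is $\Gamma$-invariant, and it is linear in $\ell$. Put $h(\ell):=\Theta(g(\ell))$.
\end{proof}

\begin{remark}\label{modpm}
Let $p$ be odd, and let $\ell:\II/F^*F_\infty^*U^{p,\infty}(Q)\to\ZZ/p^m$ be a homomorphism, given together with lifts of the $\ell_\p$, $\p\in S$, to $\Hom(F_\p^*,\ZZ_p)$ for which $y_\p\in\OO$. After clearing the denominator of $\Phi$, the same proof works with $R=\OO/p^m$ and $f=\ell^j$. So for $j\le n+1$ the numbers $\mu^Q_\pi(\ell^j)/j!$ satisfy the formulas of theorem \ref{A} modulo $p^{m-c}\OO$, with $B_T^Q$ in place of $B_T$ and with some element of $p^{-c}\OO$ in place of $h(\ell)$. Here $c$ depends only on $\pi$.
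\end{remark}

\section{$\boldsymbol p$-adic L-functions of elliptic curves}\label{curves}

Let $E/\QQ$ have split multiplicative reduction at $p\ge5$. Put
\[\lambda_0:=\log_p-\LL\ord\in\Hom(\QQ_p^*,\QQ_p),\]
so that $\lambda_0(q)=0$. In this chapter $p$ splits completely in every number field denoted by $F$ or $F'$. For $\ell\in\XX_F$ we write
\begin{equation}\label{xyz}
\ell_\p=x_\p\log_p+z_\p\ord=x_\p\lambda_0+y_\p\ord .
\end{equation}
Thus $y_\p=\LL x_\p+z_\p=\ell_\p(q)/\ord(q)$, $z_\p=\ell_\p(p)$ and $a(\ell)=\sum x_\p$. With $b:=\log_p(u)^2/\ord(q)\neq0$ we have
\begin{equation}\label{reg}
\Reg_F=\prod_\p y_\p\cdot\Bigl(\langle P,P\rangle_p\sum_\p x_\p-b\sum_\p\frac{x_\p^2}{y_\p}\Bigr).
\end{equation}
The cyclotomic element $\ell_{\rm cyc}\in\XX_F$ has $x_\p=1$, $z_\p=0$ and $y_\p=\LL\ne0$ for all $\p$.

\subsection{L-invariants of base changes}

The Hida family through $E$ is \'etale over weight space at $k=2$. Put $\tau:=(k-2)/2=p^Mt$, with $M$ large. Then its Hecke eigenvalues lie in $\ZZ_p[[t]]$, and $a_p(t)\in1+pt\ZZ_p[[t]]$. Let $\mathcal K$ be the set of integers $k>2$ with $k\equiv2\bmod2(p-1)p^{M+1}$, and let $t_k\in p\ZZ_p$ be the corresponding values of $t$. For $k\in\mathcal K$ the family specializes to the ordinary stabilization of a non-CM newform $f_k$ with trivial character and level prime to $p$. Let $\pi_k$ be its automorphic representation. The inertial types at the primes different from $p$, including the monodromy, are constant in the family (cf.\ \cite{Ne}, \S12.7).

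In section \ref{family} we take $\chi(p):=a_p(t)$ and $\chi(x):=\exp_p(\tau\log_px)$ for $x\in\ZZ_p^*$. The formula $da_p/dk=-\LL/2$ at $k=2$ of Greenberg and Stevens \cite{GS} says that
\begin{equation}\label{GSformula}
\chi=\exp_p(\tau\lambda)\quad\text{with }\lambda\in\Hom(\QQ_p^*,A[1/p]),\quad\lambda\equiv\lambda_0\bmod t .
\end{equation}
In particular $\lambda'=2p^M\lambda_0$.

Let $F$ be a cyclic tower, let $\eta$ be a finite order Hecke character of $F$ with $\eta_\p=1$ for all $\p|p$, and let $\pi:=\pi_F\otimes\eta$. Put $\mathbf J:=\bigotimes_{\p|p}J$, the tensor product being over $A$. We define $\A(\mathbf J)$ and $H^i(\mathbf J)$ as before, using $A$-linear maps to $A$. The next proposition is an instance of the method of Gehrmann and Rosso \cite{GR}.

\begin{proposition}\label{Tate}
We have $\LL_\p(\lambda)=\lambda(q)/\ord(q)$ for all $\p|p$. Moreover there is a class $\mathbf\Phi\in H^d(\mathbf J)$ which reduces to $\Phi$ modulo $t$, and on which the Hecke operators act through the twist by $\eta$ of the base change of the Hida family.
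\end{proposition}
\begin{proof}
Let $\mathfrak n$ be the maximal ideal of $A$. The modules $\mathbf J/\mathfrak n^j\mathbf J$ are successive extensions of reductions of the $V_T$, so their cohomology groups are finite. Hence $H^i(G(F)^+,\A(\mathbf J))$ is the inverse limit of these groups. By the topological Nakayama lemma it is finitely generated over $A$. So $H^i(\mathbf J)$ is finitely generated over the principal ideal domain $A[1/p]$.

Let $k\in\mathcal K$. Then $J/(t-t_k)$ is commensurable with $I_k:=I/(t-t_k)$. The locally polynomial functions form a dense submodule $I_k^{\rm pol}$ of $I_k$. It is a lattice in the tensor product of $\pi_{k,p}$ with the algebraic representation of $G$ of dimension $k-1$. It is generated over $\OO[G(\QQ_p)]$ by the functions with $\phi(x,1)=x^j1_{\ZZ_p}(x)$, $0\le j\le k-2$. Indeed, $\chi(p)$ is a unit, and on a sufficiently small disc $a+p^i\ZZ_p$ a polynomial with values in $\OO$ is an $\OO$-linear combination of powers of $(x-a)/p^i$.

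A finitely generated lattice in such a representation is commensurable with one that has a two-term resolution by modules compactly induced from finite free $\OO$-modules on the stabilizers of a vertex and an edge \cite{Vi}. As in \cite{De}, \S4.3, it follows that $H^d(\mathbf J/(t-t_k))$ is the cohomology with coefficients in the full $L$-dual of $\bigotimes_\p I_k^{\rm pol}$. The representation $\pi_{k,F}\otimes\eta$ is cuspidal of conductor $\m$. By \cite{Ha}, it therefore contributes to this space.

For all but finitely many $k$, multiplication by $t-t_k$ is injective on $H^{d+1}(\mathbf J)$, so that $H^d(\mathbf J/(t-t_k))=H^d(\mathbf J)/(t-t_k)$. Let $a_v(t)\in A$ interpolate the Hecke eigenvalues of the $\pi_{k,F}\otimes\eta$. Let $\mathfrak a$ be the ideal generated by the $T_v-a_v(t)$ in the noetherian Hecke algebra of $H^d(\mathbf J)$. We have shown that $\mathfrak a$ annihilates a non-zero element of $H^d(\mathbf J)/(t-t_k)$ for infinitely many $k$. Hence $H^d(\mathbf J)[\mathfrak a]$ has positive rank.

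Let $\mathbf H$ be the direct summand of $H^d(\mathbf J)\otimes L[[t]]$ belonging to the maximal ideal $(t,\mathfrak a)$. It is non-zero. By lemmas \ref{J} and \ref{lift} it is torsion-free, and $\mathbf H/t\mathbf H$ injects into $H^d(\bigotimes_\p\E(\OO\lambda'))_\pi$. The latter space is thus non-zero, and lemma \ref{lift} gives $\LL_\p(\lambda_0)=0$ for all $\p$. This is the first claim. It also follows that $\mathbf H$ is free of rank one and is killed by $\mathfrak a$. So it is generated by an element of $H^d(\mathbf J)[\mathfrak a]$, and we take for $\mathbf\Phi$ a suitable multiple of this element.
\end{proof}

Thus for these representations we have $\LL_\p(\ell)=y_\p$ and $\ell_\p^\circ=x_\p\lambda_0$.

\subsection{The case $F=\QQ$}

From now on $E[p]$ is irreducible and $L(E/\QQ,s)$ has a simple zero at $s=1$. We use the following formula for the Mazur--Kitagawa $p$-adic L-function $L_p(k,s)$ of the Hida family.

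\begin{theorem}[Venerucci \cite{Ve}, using \cite{BD} and \cite{Mok}]\label{Ven}
Normalize $L_p(2,s)$ by the real period of $E$. There is a constant $C_0\in\QQ^*$ such that, up to terms of order $\ge3$ at $(k,s)=(2,1)$,
\[L_p(k,s)=C_0\Bigl(\LL\,h_p(P)\,(s-k/2)^2+b\,(k/2-1)^2\Bigr).\]
\end{theorem}

The measure $\mu_{\pi_\QQ}$ is a constant multiple of the measure defining $L_p(2,s)$. Let $C_\QQ$ be $C_0$ times this constant. By the Gross--Zagier formula, $C_\QQ=c_E\Lambda'(E/\QQ,1)/\hat h(P)$ with $c_E\in\QQ^*$. This defines $c_E$, and we put
\[C_F:=c_E\,\frac{\Lambda'(E/F,1)}{[F:\QQ]\,\hat h(P)} .\]
By theorem \ref{A} and \eqref{reg}, theorem \ref{B} will follow once we show that the invariants of $\pi_F$ are
\begin{equation}\label{goal}
\half B_\p(\lambda_0)=-C_F\,b\quad\text{for all }\p|p,\qquad h(\ell)=C_F\,\langle P,P\rangle_p\,a(\ell).
\end{equation}

\begin{proposition}\label{baseQ}
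The formulas \eqref{goal} hold for $F=\QQ$.
\end{proposition}
\begin{proof}
We apply the construction of section \ref{measures} to $\mathbf\Phi$ and the map $\delta$ of lemma \ref{J}. This gives a class $\boldsymbol\kappa$ with coefficients in the $A$-dual of $\C(N_\chi)\otimes C_c(Z^\varnothing,A)$, and a measure $\mu_t$ on $\GG$ with values in $A[1/p]$ and $\mu_0=\mu_{\pi_\QQ}$. For $k\in\mathcal K$ the specialization of $\mathbf\Phi$ is a multiple of the modular symbol of $f_k$. Since $\chi(x)=x^{k/2-1}$ on $\ZZ_p^*$ at $t=t_k$, the function $\sigma\mapsto\mu_{t_k}(\exp_p(\sigma\ell_{\rm cyc}))$ is a multiple of the $p$-adic L-function $L_p(f_k,k/2+\sigma)$ of \cite{MTT}. The same holds for $L_p(k,k/2+\sigma)$. So the two families of measures are linearly dependent at infinitely many $t_k$, and hence over the fraction field of $A$. Both are non-zero at $t=0$ by \cite{Ro}, so they differ by a unit of $L[[t]]$. Theorem \ref{Ven} now gives
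\begin{equation}\label{two}
\mu_t(1)\equiv C_\QQ\,b\,\tau^2\bmod t^3,\qquad L_p^{[2]}(\ell_{\rm cyc},\pi_\QQ)=C_\QQ\bigl(\LL\langle P,P\rangle_p-b\bigr).
\end{equation}

Let $R:=L[t]/(t^3)$, and let $N\subseteq\Pol_R$ be the $R$-span of the image of $N_\chi$. It is free and reduces modulo $t$ to $L\oplus L\lambda_0$, so $\Pol_R/N$ is flat. By \eqref{GSformula}, $N$ contains
\[\half(\chi+\chi^{-1})=1+\half\tau^2\lambda_0^2 .\]
Lemma \ref{key} for $f=1$ therefore gives $\mu_t(1)=\boldsymbol\kappa\cap\partial(-\half\tau^2\lambda_0^2\,\vartheta_S)$ in $R$. Multiplication by $\tau^2$ factors through reduction modulo $t$, and $\boldsymbol\kappa$ reduces to $\kappa^\varnothing$ by lemma \ref{J}. Hence
\[\mu_t(1)\equiv-\half\tau^2B_p(\lambda_0)\bmod t^3 .\]
Comparison with \eqref{two} gives the first formula of \eqref{goal}. By theorem \ref{A}(b) we have $L_p^{[2]}(\ell_{\rm cyc},\pi_\QQ)=\LL\,h(\ell_{\rm cyc})-C_\QQ b$. Since $\LL\ne0$, the second formula follows from \eqref{two}.
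\end{proof}

\subsection{Auxiliary primes}

\begin{lemma}\label{aux}
Let $F'/F$ be a finite extension and $w$ the class number of $\OO_F[1/p]$. Let $\lambda:F_p^*\to\ZZ_p$ be a homomorphism and $m\ge1$. Then there are a finite set $Q$ of primes, disjoint from any given finite set, and a homomorphism
\[\ell:\II/F^*F_\infty^*U^{p,\infty}(Q)\to\ZZ/p^m\]
with restriction $w\lambda$ to $F_p^*$, such that every $\fl\in Q$ splits completely in $F'$ and satisfies $a_\fl(E)\not\equiv2\bmod p$.
\end{lemma}
\begin{proof}
Let $K$ be the Galois closure of $F'$ over $\QQ$, let $K_m:=K(\mu_{p^m})$, and put $\mathfrak E:=\OO_F[1/p]^*$. As $p$ splits completely in $K$, we have $\Gal(K_m/F)=\Gal(K/F)\times(\ZZ/p^m)^*$. The central element $-1$ acts on $\mu_{p^m}$ by inversion, so $H^1(K_m/F,\mu_{p^m})=0$. Hence $\mathfrak E/\mathfrak E^{p^m}$ injects into $K_m^*/(K_m^*)^{p^m}$, and the Kummer map $G_{K_m}\to\Hom(\mathfrak E,\mu_{p^m})$ is surjective.

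The group $G_{K_m}$ acts on $E[p]$ through $\SL_2(\mathbb F_p)$. We claim that some $g\in G_{K_m}$ has trace $\ne2$. Otherwise this normal subgroup of $G_\QQ$ acts unipotently, hence trivially, on the irreducible module $E[p]$. Then $G_K$ acts semisimply, and through the image of an inertia group at $p$. By Tate's uniformization $E[p]\cong\ZZ/p\oplus\mu_p$ as a $G_K$-module. Its fixed line is stable under $G_\QQ$, a contradiction.

If $g'\in G_{K_m}$ has trace $2$, then $\tr(gg')+\tr(g^{-1}g')=2\tr(g)\ne4$. So one of $g^{\pm1}g'$ has trace $\ne2$, and $G_{K_m}$ is generated by its elements of trace $\ne2$. By Chebotarev's theorem there is thus a finite set $Q$ of primes of $F$, split completely in $K_m$ and with $a_\fl\not\equiv2$, such that the maps $\mathfrak E\to(\OO_F/\fl)^*\otimes\ZZ/p^m\cong\ZZ/p^m$ generate $\Hom(\mathfrak E,\ZZ/p^m)$.

We can therefore choose $\xi:U^{p,\infty}/U^{p,\infty}(Q)\to\ZZ/p^m$ such that $\lambda+\xi$ vanishes on $\mathfrak E$. Then $\lambda+\xi$ defines a homomorphism on $F^*F_\infty^*F_p^*U^{p,\infty}$ which is trivial on $F^*F_\infty^*$. This subgroup has index $w$ in $\II$, and we put $\ell(x):=(\lambda+\xi)(x^w)$.
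\end{proof}

\subsection{Cyclic base change}

Let $F$ be a cyclic tower of degree $n$, and let $F'/F$ be cyclic of degree $e$. Let $\eta$ run through the characters of $\Gal(F'/F)$, and put
\[\rho:=\prod_{\eta\ne1}\Lambda(\half,\pi_F\otimes\eta).\]
All $\Lambda(s,\pi_F\otimes\eta)$ are entire, and their product is $\Lambda(s,\pi_{F'})$. By induction $\Lambda(\half,\pi_F)=0$, and so $C_{F'}=\rho\,C_F/e$. We mark the invariants of $\pi_{F'}$ with a prime.

Suppose that the primes in $Q$ split completely in $F'$, and let $Q'$ be the set of primes above them. At the places in $Q$ and above $p$, all local factors in the interpolation formulas for $\pi_{F'}$ and for the $\pi_F\otimes\eta$ then agree. Hence, for any idele class character $\ell$ of $F$ with values in $\ZZ/p^m$ or $\ZZ_p$ which is trivial on $U^{p,\infty}(Q)$, we have
\begin{equation}\label{artin}
(\ell\circ N_{F'/F})_*\,\mu^{Q'}_{\pi_{F'}}=\prod_\eta\ell_*\,\mu^Q_{\pi_F\otimes\eta},
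\end{equation}
the product being convolution.

\begin{proposition}\label{Bbc}
For each prime $\p|p$ of $F$ we have $\sum_{\fP|\p}B'_\fP(\lambda_0)=\rho\,B_\p(\lambda_0)$.
\end{proposition}
\begin{proof}
Fix $x\ne0$ such that $x\lambda_0$ has values in $\ZZ_p$, and let $j\ge1$. Define $\lambda:F_p^*\to\ZZ_p$ by
\[\lambda_\p:=x\lambda_0+p^j\ord,\qquad\lambda_\q:=\ord\quad(\q\ne\p).\]
Take $Q$ and $\ell$ as in lemma \ref{aux}, with $m:=ej$. Then $\epsilon:=\prod_{\fl\in Q}(a_\fl-2)$ is a $p$-adic unit. We have $y_\p=wp^j$ and $x_\p=wx$, and $y_\q=w$, $x_\q=0$ for $\q\ne\p$. Below, $O(p^i)$ denotes an element of $p^{i-c}\OO$ with $c$ independent of $j$.

By remark \ref{modpm} and lemma \ref{Bprop}, the moments $\mu^Q_{\pi_F\otimes\eta}(\ell^i)$ are $O(p^m)$ for $i<n$, and also for $i=n$ if $\eta=1$. Furthermore
\begin{align*}
\mu^Q_{\pi_F\otimes\eta}(\ell^n)/n!&=\epsilon\,w^np^j\Lambda(\half,\pi_F\otimes\eta)+O(p^m),\\
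\mu^Q_{\pi_F}(\ell^{n+1})/(n+1)!&=\half\epsilon\,w^{n+1}x^2B_\p(\lambda_0)+O(p^j),\\
\mu^{Q'}_{\pi_{F'}}\bigl((\ell\circ N)^{en+1}\bigr)/(en+1)!&=\half\epsilon^ew^{en+1}x^2p^{(e-1)j}\sum_{\fP|\p}B'_\fP(\lambda_0)+O(p^{ej}).
\end{align*}
In the last two lines the terms involving $h$ have been absorbed in the error. Comparing the moments of order $en+1$ in \eqref{artin} and dividing by $\half\epsilon^ew^{en+1}x^2p^{(e-1)j}$, we obtain
\[\sum_{\fP|\p}B'_\fP(\lambda_0)=\rho\,B_\p(\lambda_0)+O(p^j).\]
Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
The order of vanishing at $s=1$ cannot drop in a cyclic extension, so it equals one at every stage of the tower. By proposition \ref{baseQ} it suffices to deduce \eqref{goal} for $F'$ from \eqref{goal} for $F$, assuming $\rho\ne0$ and $C_F\ne0$.

Let $\sigma\in\Gal(F'/F)$. It fixes $\pi_{F'}$, so it acts on the line spanned by $\Phi$ by a scalar. The forms $B'_\fP$ do not depend on the choice of $\Gamma$, as one sees by restricting to the intersection of two such groups. Nor do they depend on the diagonal matrix $g_\varnothing$, because $\vartheta_S$ is translation invariant. The remaining choices, of an orientation and of an order on $S$, affect them only by a common sign. Hence $B'_{\sigma\fP}=\zeta B'_\fP$, with a scalar $\zeta$ independent of $\fP$. The sum in proposition \ref{Bbc} equals $-2\rho\,C_Fb\ne0$, so $\zeta=1$. Therefore
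\[\half B'_\fP(\lambda_0)=-\rho\,C_Fb/e=-C_{F'}b .\]

The measure $\mu_{\pi_{F'}}$ is invariant under $\Gal(F'/F)$ by \eqref{interp}. The polynomial $\prod y_\fP$ does not vanish at $\ell_{\rm cyc}$. So theorem \ref{A}(b) shows that the linear form $h'$ is invariant too, and it is determined by its values on the elements $\ell\circ N$ with $\ell\in\XX_F$. For these, \eqref{artin} with $Q=\varnothing$ and theorem \ref{A}(a) give
\[L_p^{[en+1]}(\ell\circ N,\pi_{F'})=\rho\,\Bigl(\prod_\p y_\p\Bigr)^{e-1}L_p^{[n+1]}(\ell,\pi_F).\]
Insert theorem \ref{A}(b) on both sides. The terms involving $B$ and $B'$ cancel, leaving
\[h'(\ell\circ N)=\rho\,h(\ell)=\rho\,C_F\langle P,P\rangle_p\,a(\ell)=C_{F'}\langle P,P\rangle_p\,a(\ell\circ N).\qedhere\]
\end{proof}

\begin{remark}\label{examples}
Suppose that $E$ has a second prime of multiplicative reduction, and let $F$ satisfy the hypotheses of theorem \ref{B}. Consider quadratic characters $\eta$ of $F$ which are trivial at $p$ and have prescribed signs at the real places. By choosing $\eta$ suitably at one place above the second prime, we can make the root number of $\pi_F\otimes\eta$ equal to $+1$. By \cite{FH}, infinitely many such $\eta$ have $L(\half,\pi_F\otimes\eta)\ne0$, and the corresponding quadratic extensions again satisfy the hypotheses. So theorem \ref{B} applies to infinitely many fields of each degree $2^j>1$ and each signature.
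\end{remark}

\subsection{Vanishing order of the $p$-adic L-function}

By theorem \ref{B}, theorem \ref{Cthm} amounts to showing that the polynomial $\Reg_F$ is not zero. We have no control over the number $\langle P,P\rangle_p$, but it does not affect the poles of the bracket in \eqref{reg}.

Call two primes $\p,\q|p$ {\it equivalent} if $y_\p=y_\q$ as linear forms on $\XX_F$.

\begin{lemma}\label{isotropic}
If $\Reg_F=0$, then $\sum_{\p\in D}z_\p^2=0$ on $\XX_F$ for every equivalence class $D$.
\end{lemma}
\begin{proof}
The $y_\p$ all take the same non-zero value at $\ell_{\rm cyc}$. So the forms $y_D$ belonging to different classes are not proportional. If $\Reg_F=0$, then $\sum_D\bigl(\sum_{\p\in D}x_\p^2\bigr)/y_D$ is a polynomial, and thus $\sum_{\p\in D}x_\p^2$ vanishes on $\ker y_D$. There we have $z_\p=-\LL x_\p$ for $\p\in D$. Finally $\XX_F=\ker y_D\oplus\QQ_p\ell_{\rm cyc}$, and all $z_\p$ vanish at $\ell_{\rm cyc}$.
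\end{proof}

This proves case (ii) of theorem \ref{Cthm}. For the other assertions we make $\XX_F$ explicit. Let $\iota_\p:F\to\QQ_p$ be the embedding attached to $\p$. Let $h_F$ be the class number, and $\alpha_\q$ a generator of $\q^{h_F}$. By class field theory, $\ell\mapsto(x_\p)_\p$ identifies $\XX_F$ with the space of vectors in $\QQ_p^n$ orthogonal to $(\log_p\iota_\p\varepsilon)_\p$ for all units $\varepsilon$. Since $\ell(\alpha_\q)=0$,
\begin{equation}\label{zq}
h_F\,z_\q=-\sum_\p x_\p\log_p\iota_\p(\alpha_\q).
\end{equation}
Let $K\subseteq\QQ_p$ be the Galois closure of $F$, and $\fP_0$ the prime of $K$ given by the inclusion. Let $W$ be the $\QQ$-span of the $\log_p\alpha$ with $\alpha\in\OO_K[1/p]^*$. The kernel of $\log_p$ is generated by $p$ and roots of unity. So there is a $\QQ$-linear form $\nu$ on $W$ with
\[\nu(\log_p\alpha)=\ord_{\fP_0}(\alpha)-\frac1{[K:\QQ]}\sum_{\fP|p}\ord_\fP(\alpha).\]
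It vanishes on logarithms of units, and
\begin{equation}\label{nu}
\nu\bigl(\log_p\iota_\p(\alpha_\q)\bigr)=h_F\,(\delta_{\p,\q}-1/n).
\end{equation}

\begin{proposition}
If $F$ contains a totally imaginary Galois field $F_1$, then $\Reg_F\ne0$.
\end{proposition}
\begin{proof}
With $e:=[F:F_1]$ we have $\Reg_F(\ell\circ N)=e\,(\prod y_\p)^{e-1}\Reg_{F_1}(\ell)$ for $\ell\in\XX_{F_1}$. So we may assume $F=F_1$. Then $\dim\XX_F\ge n/2+1$. Suppose that $\Reg_F=0$, and let $g$ be the number of equivalence classes. The Galois group permutes the classes transitively, and the stabilizer of a class $D$ acts transitively on $D$.

Let $Z_D\subseteq\QQ_p^D$ be the image of $\XX_F$ under $(z_\p)_{\p\in D}$. By lemma \ref{isotropic} it is totally isotropic for the sum of squares. The average of a vector of $Z_D$ under the stabilizer of $D$ is a constant vector in $Z_D$, and so it is zero. Thus $Z_D$ lies in the hyperplane of vectors with sum zero. This hyperplane is non-degenerate, so $\dim Z_D\le(\#D-1)/2$. The common kernel $\XX^0$ of all the $z_\p$ therefore satisfies
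\begin{equation}\label{lower}
\dim\XX^0\ge\frac n2+1-\frac{n-g}2=\frac g2+1 .
\end{equation}

On $\XX^0$ we have $x_\p=y_\p/\LL$, so $x_\p=:x_D$ depends only on the class $D$ of $\p$. Choose a prime $\q(D')$ in each class $D'$, and consider the $g\times g$ matrix
\[M_{D,D'}:=\log_p\prod_{\p\in D}\iota_\p(\alpha_{\q(D')}).\]
By \eqref{zq}, the map $\ell\mapsto(x_D)_D$ embeds $\XX^0$ into the left kernel of $M$. By \eqref{nu}, we have $\nu(M_{D,D'})=h_F(\delta_{D,D'}-1/g)$. The principal minors of size $g-1$ of this rational matrix are non-zero. Theorem \ref{WM} thus shows that $M$ has rank at least $(g-1)/2$. Hence $\dim\XX^0\le(g+1)/2$, which contradicts \eqref{lower}.
\end{proof}

This is case (i) of theorem \ref{Cthm}. It remains to prove its last sentence.

\begin{proposition}
Assume that $\QQ$-linearly independent $p$-adic logarithms of algebraic numbers are algebraically independent. If $F$ is not totally real, then $\sum_\p z_\p^2$ does not vanish identically on $\XX_F$.
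\end{proposition}
\begin{proof}
Fix an archimedean absolute value on $K$, and define $\nu_\infty:W\to\RR$ by
\[\nu_\infty(\log_p\alpha):=\log|\alpha|-[K:\QQ]^{-1}\log|N_{K/\QQ}\alpha| .\]
By assumption, for each $r\in\RR$ the linear map $\nu_\infty+r\nu$ extends to a ring homomorphism $\theta_r:\QQ[W]\to\RR$.

Let $\varepsilon_1,\dots,\varepsilon_d$ be independent units of $F$. As $F$ is not totally real, $d\le n-2$. Let $x$ be the vector of signed maximal minors of the $(n-1)\times n$ matrix whose rows are the $(\log_p\iota_\p\varepsilon_i)_\p$ and $n-1-d$ rational vectors. It is orthogonal to these rows, so it defines an element of $\XX_F$. The real vector $x':=\theta_r(x)$ does not depend on $r$. By Dirichlet's unit theorem, as the rational rows vary the vectors $x'$ span a space of dimension $n-d\ge2$. So we may assume that $x'$ is not constant.

If $\sum z_\q^2=0$, then $\sum\theta_r(z_\q)^2=0$ in $\RR$, so $\theta_r(z_\q)=0$ for all $\q$ and $r$. By \eqref{zq} and \eqref{nu}, the coefficient of $r$ in $\theta_r(z_\q)$ is $\frac1n\sum_\p x'_\p-x'_\q$. Hence $x'$ is constant, a contradiction.
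\end{proof}

\end{document}
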